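\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\sL}{\mathcal L}
\newcommand{\sd}{\mathsf d}
\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\newcommand{\sh}{\mathsf h}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Pathwise periodic homogenization]{Optimal pathwise rates in periodic homogenization of non-symmetric L\'evy-type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

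\begin{abstract}
Let $X$ be a L\'evy-type process on $\R^d$ with measurable periodic coefficients that is exponentially ergodic on the torus, and let $\lambda(u)$ be the maximal rate of its jumps larger than $u$. If $g$ is regularly varying of positive index and $\int^\infty\lambda(g(t))^2\,dt<\infty$, we couple $X$ with a L\'evy process so that their difference is $o(g(t))$ almost surely. This condition cannot be weakened. For tails of index $\alpha\in(0,\infty)$ it gives the exponent $1/(2\alpha)$. If the large jumps are elliptic and a change of time is allowed, the exponent drops to $1/(3\alpha)$, which is again optimal. For $\alpha\le2$ a time lag $O(\log t)$ suffices. The weak limit theorems of Chen, Chen, Kumagai and Wang follow, with no assumption on the corrector.

\medskip
\noindent\textbf{Keywords:} homogenization; L\'evy-type process; strong approximation; regeneration

\noindent\textbf{MSC 2020:} 60F15; 60F17; 60G51; 60J76.
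\end{abstract}
\maketitle

\section{Introduction}

Chen, Chen, Kumagai and Wang \cite{CCKW} found the scaling limits of Markov processes on $\R^d$ with a periodic drift and a periodic jumping kernel $k(x,z)\Pi(dz)$. When $\Pi$ has a tail of index $\alpha$, the limit is $\alpha$-stable for $\alpha<2$ and Brownian for $\alpha\ge2$. They assume that the process solves a martingale problem and is exponentially ergodic on the torus. For $\alpha\ge1$ they also need a gradient bound for the Poisson equation, their Assumption (A3). Their conclusions concern weak convergence and carry no rate.

We ask how closely such a process can be followed, path by path and for all time, by a L\'evy process. We consider the operator
\begin{equation}\label{e:L}
\sL f(x)=\tfrac12\langle a(x),\nabla^2f(x)\rangle+\langle b(x),\nabla f(x)\rangle+\int\big(f(x+z)-f(x)-\langle\nabla f(x),z\rangle\I_{\{|z|\le1\}}\big)\,\nu(x,dz).
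\end{equation}
The coefficients are Borel and $\Z^d$-periodic in $x$, and $|a(x)|+|b(x)|+\int(1\wedge|z|^2)\,\nu(x,dz)$ is bounded. We keep only the first two assumptions of \cite{CCKW}, and impose them throughout.
\begin{itemize}\it
\item[\bf(A1)] $X$ is a c\`adl\`ag strong Markov solution of the martingale problem for $(\sL,C_b^2(\R^d))$. It is periodic: for $m\in\Z^d$, the law of $X+m$ under $\Pp_x$ is $\Pp_{x+m}$.
\item[\bf(A2)] The semigroup $P_t$ of $X$ on $\T^d=\R^d/\Z^d$ has an invariant probability $\mu$ with $\sup_x\|P_t(x,\cdot)-\mu\|_{\rm TV}\le Ce^{-ct}$.
\end{itemize}
Let $\bar a,\bar b,\bar\nu$ be the $\mu$-averages of the coefficients, and put
\[
\lambda(u):=\sup_x\nu(x,\{|z|>u\}),\qquad \bar v:=\bar b+\int_{\{|z|>1\}}z\,\bar\nu(dz)\quad\text{(when the integral converges)}.
\]
Our second theorem needs ellipticity of the large jumps.
\begin{itemize}\it
\item[\bf(E)] $\nu(x,dz)\le C\bar\nu(dz)$ on $\{|z|>1\}$. For some $\Lambda$ regularly varying of index $-\alpha<0$, we have $\bar\nu(|\langle e,z\rangle|>u)\asymp\Lambda(u)$, uniformly in $u\ge1$ and in unit vectors $e$.
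\end{itemize}

Other weak limit theorems for periodic jump processes and Markov additive processes are in \cite{F,HDS,SVW,KR,S}. Rates for the associated non-local equations are obtained in \cite{CCKW2,CCKW3,PSSZ,KNW}. Among these, \cite{CCKW3} covers the stable, critical and diffusive regimes, for symmetric operators and mostly under (A3). The closest pathwise results are the extensions of the Koml\'os--Major--Tusn\'ady theorem \cite{KMT} to Markov chains by Merlev\`ede and Rio \cite{MR} and to regenerative processes by Bashtova and Shashkin \cite{BS1,BS2}. There the approximating process is Brownian. For a tail of index $\alpha$ this requires $\alpha>2$, and the largest jump forces an error of order at least $t^{1/\alpha}$. None of these works gives an almost sure approximation of $X$ by a L\'evy process with jumps.

Our results are the following.
\begin{itemize}
\item[(i)] Let $g$ be regularly varying of any positive index. If
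\begin{equation}\label{e:test}
\int^\infty\lambda(g(t))^2\,dt<\infty,
\end{equation}
then $X$ stays within $o(g(t))$ of a L\'evy process (Theorem \ref{T:U}). No continuity, ellipticity or shape of the tail is assumed. For every non-trivial periodic time change of a L\'evy process, \eqref{e:test} is also necessary (Theorem \ref{T:nec}).
\item[(ii)] Under (E), a change of time as in the Skorohod metric lowers the exponent from $1/(2\alpha)$ to $1/(3\alpha)$ (Theorem \ref{T:T}). In this class no smaller exponent is possible, however large the change of time (Theorem \ref{T:cube}).
\item[(iii)] The four limit theorems of \cite{CCKW} reduce to classical statements about L\'evy processes, and hold without (A3) (Subsection \ref{S:comments}).
\end{itemize}

\begin{example}\label{ex}
As in \cite[Example 1.1]{CCKW}, let $a=0$ and $\nu(x,dz)=k(x,z)\Pi(dz)$, where $\Pi=r^{-1-\alpha}\,dr\,\varrho_0(d\theta)$ on $\{r>1\}$ in polar coordinates, $\varrho_0\neq0$ and $\alpha\in(0,\infty)$. Let $k$ be bounded and Borel.
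\begin{itemize}
\item[(i)] For every $\kappa>1/(2\alpha)$ there is a coupling with a L\'evy process $Y$ such that
\[
|X_t-Y_t|=o\big(t^{1/(2\alpha)}(\log t)^\kappa\big)\quad\text{a.s.}
\]
\item[(ii)] If $b=0$ and $k=k(x)$ is continuous, positive and non-constant, this fails for $\kappa=1/(2\alpha)$, for every L\'evy process and every coupling.
\item[(iii)] If $\inf k>0$ and the support of $\varrho_0$ spans $\R^d$, then after a change of time the error is $O(t^\kappa)$, for any $\kappa>1/(3\alpha)$.
\end{itemize}
These are direct applications of Theorems \ref{T:U}, \ref{T:nec} and \ref{T:T}. For the rescaled process $\e X_{t/\e^\alpha}$ with $\alpha<2$, the spatial errors in (i) and (iii) are $\e^{1/2-o(1)}$ and $\e^{2/3-o(1)}$, whatever the value of $\alpha$.
\end{example}

The square in \eqref{e:test} is the rate at which two large jumps occur within a bounded time of each other. Such pairs reveal the medium. A change of time can hide them, but it cannot hide the weak correlation between the directions of successive large jumps. That correlation produces the cube.

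We use several known ideas. Regeneration comes from Nummelin's splitting \cite{N}. Instructions are read backwards in time, as in coupling from the past \cite{PW}. Our treatment of the renewal clock is a variant of the one in \cite{MR,BS1}. Correcting an error by a drift of small entropy is the method of generalized couplings; see \cite{KS}.

Section \ref{S:pre} contains the tools. Sections \ref{S:U} and \ref{S:T} prove the two approximation theorems. Section \ref{S:ex} treats optimality and scaling limits.

We write $f\preceq g$ for $f\le Cg$, and $y^{\otimes2}=y\otimes y$. The restriction of $\bar\nu$ to $\{|z|>u\}$ is $\bar\nu_u$, and
\[
X^{(u)}_t:=X_t-\sum_{t'\le t}\Delta X_{t'}\I_{\{|\Delta X_{t'}|>u\}}.
\]
$W$ is a standard Brownian motion and $\CP(\pi)$ is a compound Poisson process with jump intensity $\pi$. When a law is described as a sum of such processes, the summands are independent. A bound holds \emph{with high probability} (w.h.p.) if, for any prescribed $j$, it can be arranged to fail with probability $O(n^{-j})$. Its constants may depend on $j$.

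\section{Preliminaries}\label{S:pre}

\subsection{Elementary lemmas}
Let $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, and use the same notation for random elements. Recall that $H^2$ is convex, decreases under Markov kernels, and is at most the relative entropy. Every coupling has $H^2(U,V)\le2\Pp(U\ne V)$, and some coupling has $\Pp(U\ne V)\le H(U,V)$. For Poisson processes with intensities $f$ and $f'$ one has $H^2\le\int(\sqrt f-\sqrt{f'})^2$.

Consider processes on a bounded time interval. Call $\wt U$ an \emph{$(r,h)$-modification} of $U$ if there is a random increasing homeomorphism $\sigma$ of the interval such that, almost surely,
\[
\sup_t|\sigma(t)-t|\le h,\qquad \sup_t|U_t-\wt U_{\sigma(t)}|\le r.
\]
Extra randomness is allowed. Let $\sd_{r,h}(U,V)$ be the infimum of $H(\wt U,V)$ over these modifications. Then
\begin{equation}\label{e:tri}
\sd_{r+r',h+h'}(U,V')\le\sd_{r,h}(U,V)+\sd_{r',h'}(V,V').
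\end{equation}
To see this, apply to $\wt U$ the Markov kernel that modifies $V$. A coupling in which the two bounds fail with probability $\eta$ gives $\sd_{r,h}^2\le2\eta$. Adding the same independent process to $U$ and $V$ does not increase $\sd_{r,0}$.

\begin{lemma}\label{L:chain}
Let $(U_j)$ be adapted to $(\mathcal F_j)$. Suppose that $H^2({\rm Law}(U_j\mid\mathcal F_{j-1}),Q_j)\le\eta_j$ a.s., with $Q_j$ and $\eta_j$ deterministic. Then $H^2((U_j)_{j\le m},\bigotimes_{j\le m}Q_j)\le\sum_{j\le m}\eta_j$. If $\sum_j\eta_j<\infty$, there are independent $V_j\sim Q_j$ with $V_j=U_j$ for all large $j$, a.s.
\end{lemma}

\begin{proof}
By convexity the hypothesis also holds given $U_1,\dots,U_{j-1}$. Integrating from the last coordinate to the first, the affinity $1-H^2/2$ is at least $\prod_j(1-\eta_j/2)_+$. This proves the first claim. For the second, choose $j_1<j_2<\cdots$ with $\sum_{j>j_i}\eta_j\le4^{-i}$. Given the past, couple the group $(U_j)_{j_i<j\le j_{i+1}}$ maximally with the product law. This fails with probability at most $2^{-i}$, so the Borel--Cantelli lemma applies.
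\end{proof}

If $M$ is a martingale with $M_0=0$ and ${\rm tr}\langle M\rangle\le v$, then for all $j\ge1$
\begin{equation}\label{e:FN}
\Pp\big(\sup|M|>2jr,\ \sup|\Delta M|\le r\big)\le(v/r^2)^j.
\end{equation}
Indeed, $M$ must make $j$ successive moves larger than $r$, and each has conditional probability at most $v/r^2$.

The next lemma is weaker in rate than Zaitsev's theorem \cite{Z}, but we need it uniformly in the covariance. The proof combines Lindeberg's method with matched higher moments (compare \cite{CMU}) and the dyadic noise of \cite{DNPR}.

\begin{lemma}\label{L:KMT}
Fix $\e>0$ and constants $C_j$. Let $L$ be a centred L\'evy process in a fixed dimension with $\Ee|L_1|^j\le C_j$ for all $j$. Then $L$ can be coupled with a Brownian motion $B$ of the same covariance so that $\sup_{t\le n}|L_t-B_t|\le n^\e$ w.h.p., uniformly in $L$.
\end{lemma}

\begin{proof}
We may assume that $L$ has no Gaussian part and that $n$ is a power of $2$. Fix a large $k$. By the Richter--Tchakaloff theorem \cite{BT}, the integrals of $m$ integrable functions against a positive measure are reproduced by a positive measure with at most $m$ atoms. So some measure $\sum_{i\le C}w_i\delta_{z_i}$ has the same moments of orders $2,\dots,2k$ as the L\'evy measure of $L$. Let $L'$ be the corresponding centred compound Poisson process. Then $L_1$ and $L_1'$ have the same moments up to order $2k$.

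For each dyadic subinterval of $[0,n]$ of length at least $1$, record the increment of $L$ plus an independent $N(0,n^\e I)$ vector. Do the same for $L'$. A unit increment enters $1+\log_2n$ records. An indicator function smoothed by this noise has derivative of order $2k$ bounded by $C_kn^{-k\e}$ in any unit direction, whatever the number of records. Replace the unit increments one at a time and use Taylor's formula. The two families of records are then within $O(n^{1-k\e}\log^kn)$ in total variation, and we couple them maximally. Each interval $[0,i]$ is a union of at most $1+\log_2n$ dyadic intervals. Oscillations over unit intervals are controlled by the moments of order $2k$. Hence $\sup_{t\le n}|L_t-L'_t|\le n^{\e/2}\log^3n$ outside an event of probability $O(n^{1-k\e}\log^kn)$.

By \cite{KMT}, a compensated unit Poisson process can be kept within $C\log m+y$ of a Brownian motion on $[0,m]$, $m\ge2$, outside probability $Ce^{-cy}$. Apply this to each atom with $|z_i|\le n^{\e/2}$, taking $m=2+nw_i$ and $y=\log^2n$. Since $w_i\preceq|z_i|^{-2}$, the error is $O(n^{\e/2}\log^2n)$. Every other atom has variance $nw_i|z_i|^2\preceq n^{1-(k-1)\e}$, so Kolmogorov's inequality disposes of it and of its Brownian counterpart.
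\end{proof}

\begin{lemma}\label{L:retime}
Let $(t_i,z_i)_{i\ge1}$ be marked points with $0=t_0\le t_1\le\cdots$, and let $\pi$ be a measure of small total mass $q$. Suppose that, given the first $i-1$ points, $z_i$ has density $1+O(q)$ with respect to $\pi/q$. Suppose also that, given these points and $z_i$,
\[
-\log\Pp(t_i-t_{i-1}>t)=qt+O(q+q^2t),\qquad t\ge0.
\]
Then for $m\le n$ there are times $0<t'_1<\dots<t'_m$ with the following properties. First, $\max_i|t_i'-t_i|\preceq\log n$ w.h.p. Second, $(t_i',z_i)_{i\le m}$ is within $H^2\preceq mq^2$ of the first $m$ points of a Poisson process with intensity $dt\,\pi(dz)$.
\end{lemma}

\begin{proof}
The randomized conditional quantile transform of the gap $t_i-t_{i-1}$ gives a standard exponential variable $E_i$, independent of the past and of $z_i$. By hypothesis, $|t_i-t_{i-1}-E_i/q|\le C_1(1+E_i)$. Put $y_i=t_i'-t_i$, with $y_0=0$ and ${\rm sgn}\,0=1$, and define
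\[
t'_i-t'_{i-1}=E_i\big(q^{-1}-3C_1\,{\rm sgn}\,y_{i-1}\big).
\]
Then $|y_i|\le\max\{|y_{i-1}|+C_1(1-2E_i),\ C_1(1+4E_i)\}$. The steps $1-2E_i$ have negative mean and exponential moments, so $\max_i|y_i|\preceq\log n$ w.h.p. The new gap is conditionally exponential with rate $q(1+O(q))$. So each new gap and mark cost relative entropy $O(q^2)$, and the chain rule for entropy finishes the proof.
\end{proof}

\subsection{Consequences of (A1) and (A2)}
Until the end of Section \ref{S:T}, $\Lambda:[0,\infty)\to(0,\infty)$ is non-increasing and regularly varying of index $-\alpha<0$, and $\lambda\le\Lambda$ on $[1,\infty)$. Under (E) we take a function comparable to the one given there. Put $\alpha_*=\alpha\wedge2$. By Karamata's theorem,
\[
m(u):=\int_0^u\Lambda(v)\,dv=u^{(1-\alpha)_++o(1)},\qquad V(u):=\int_0^uv\Lambda(v)\,dv=u^{2-\alpha_*+o(1)},
\]
and $V(u)\asymp u^2\Lambda(u)$ if $\alpha<2$. By (A1), $X$ is a semimartingale with differential characteristics $(b,a,\nu)(X_t)$; see \cite[Theorem II.2.42]{JS}.

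\begin{lemma}\label{L:minor}
There are $t_0,K>0$, $\delta\in(0,1/2]$, a probability $\mu_0$ on $[0,1)^d$ and a Borel map $\mathsf e:[0,1)^d\to\Z^d$ such that
\[
\Pp_x\Big(X_{t_0}-\mathsf e(x)\in\cdot\,,\ \sup_{t\le t_0}|X_t-x|\le K/2\Big)\ge\delta\mu_0,\qquad x\in[0,1)^d.
\]
\end{lemma}

\begin{proof}
We carry out the usual construction of a small set on $\R^d$. Since $\lambda(u)\to0$, the oscillation of $X$ over a bounded time is tight, uniformly in the starting point. Let $\wt\mu$ be the periodic lift of $\mu$. By (A2), we can choose $t_1$ and then $K_0$ as follows: for every $x$, the law of $X_{t_1}$ on $\{\sup_{t\le t_1}|X_t-x|\le K_0\}$ has a $\wt\mu$-absolutely continuous part of mass at least $1/2$. Let $p(x,y)$ be a jointly measurable density of this part.

For some $c>0$, the triples with $(x,y),(y,z)\in\Gamma:=\{p\ge c\}$ have positive $\wt\mu^{\otimes3}$-measure. By martingale convergence there are dyadic cubes $Q_1,Q_2,Q_3$ of side at most $1$ such that $\Gamma$ fills more than $3/4$ of the measure of $Q_1\times Q_2$ and of $Q_2\times Q_3$. Let $F\subset Q_1$ and $F'\subset Q_3$ consist of the points whose sections fill at least $3/4$ of $Q_2$. Both sets have positive measure, and
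\[
\int p(x,y)p(y,z)\,\wt\mu(dy)\ge c^2\wt\mu(Q_2)/2\quad\text{on }F\times F'.
\]
Use (A2) and tightness again. At some time $t_2$, with probability bounded below and with bounded oscillation, $X$ lies in one of finitely many integer translates of $F$. For each $x$ select the most likely translate. Take $t_0=t_2+2t_1$, and let $\mu_0$ be the normalized restriction of $\wt\mu$ to $F'$, translated into $[0,1)^d$.
\end{proof}

We rescale time so that $t_0=1$, and take $K\ge4\sqrt d$. By Lemma \ref{L:minor}, the law of the path over a unit step splits as $\delta\sK_1(x,\cdot)+(1-\delta)\sK_0(x,\cdot)$. Under $\sK_1$ the path stays within $K/2$ of $x$. Its integer part $\lfloor X\rfloor$ increases by $\mathsf e(x-\lfloor x\rfloor)$, and its final fractional part has law $\mu_0$. We build $X$ by choosing $\sK_1$ or $\sK_0$ independently at each step.

The ends $\tau_1<\tau_2<\cdots$ of the $\sK_1$-steps cut time into \emph{cycles}, with $\tau_0=0$. Cycle $i$ has length $T=\tau_i-\tau_{i-1}$ and increment $\xi=\lfloor X_{\tau_i}\rfloor-\lfloor X_{\tau_{i-1}}\rfloor$. We record its path on $[\tau_{i-1},\tau_i-1]$, translated by $-\lfloor X_{\tau_{i-1}}\rfloor$. This record determines $T$, $\xi$ and all jumps larger than $K$. The records are independent, and from the second one on they have a common law $\mathbb Q$. Expectations of cycle variables refer to $\mathbb Q$. The length $T$ is geometric with mean $1/\delta$.

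A \emph{jump of a cycle} always means a jump larger than $K$. The mean occupation measure of a cycle at integer times is invariant for $P_1$, so it equals $\mu/\delta$. Hence, for $u\ge K$ and with sums running over the jumps of a cycle,
\begin{equation}\label{e:occ}
\delta\,\Ee\sum_{|z|>u}\I_{\{z\in\cdot\}}=\bar\nu_u,\qquad
\delta\,\Ee\Big[\xi-\sum_{|z|>u}z\Big]=\bar b+\int_{\{1<|z|\le u\}}z\,\bar\nu(dz).
\end{equation}

Let $Z$ be the (first) largest jump of the cycle, or $0$ if there is none. Let $M_1\ge M_2$ be the two largest jump sizes, a missing one being replaced by $1$. Let $N$ be the sum of $K$, $T$, the number of jumps, and the oscillation of $X^{(K)}$ on the recorded path. Put
\[
R=NM_1,\qquad D=NM_2.
\]
Then $T\le N\le D\le R$, $|Z|\le R$ and $|\xi-Z|\le D$. Apart from the jump $Z$, the path oscillates by $O(D)$ during the cycle.

\begin{lemma}\label{L:tail}
For every $j$ and all $u,v\ge0$,
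\[
\Ee[N^j;\,R>u,\,D>v]\le C_j\Lambda(u\vee v)\Lambda(v).
\]
Under {\rm(E)}, the mean measure of ordered $k$-tuples of distinct jumps of a cycle is at most $C_k\bar\nu_K^{\otimes k}$.
\end{lemma}

\begin{proof}
Let $N_i$ be $1$, plus the number of jumps larger than $K$, plus the oscillation of $X^{(K)}$, all taken in the $i$th unit step. Every moment of $N_1$ is bounded uniformly in the starting point. Apply the compensation formula and the Markov property at the jump times. For $u_1,\dots,u_k\ge K$ this gives
\[
\Ee_x[N_1^j;\ \text{the step has distinct jumps exceeding }u_1,\dots,u_k]\preceq\lambda(u_1)\cdots\lambda(u_k).
\]
Given $T$, the steps form a Markov chain whose kernels are at most $C\Pp_x$. Also $N^j\preceq T^j\sum_{i\le T}N_i^j$. Sum over the at most three steps involved, and use the domination only in those steps. We obtain
\[
\Ee[N^j;M_1>u,M_2>v]\preceq\Ee[T^{j+3}]\,\Lambda(u)\Lambda(v).
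\]
Now split according to the dyadic size of $N$. The bounds $\Lambda(u/y)\preceq y^{\alpha+1}\Lambda(u)$ for $y\ge1$ and $D\le R$ give the first claim. The second follows from the same summation over steps, with $\nu(x,dz)\le C\bar\nu(dz)$ in the compensation formula.
\end{proof}

Finally, let $\mathcal P$ be a Poisson process of cycles on $[0,\infty)$ with intensity $\delta\,du\,d\mathbb Q$. For a cycle variable $f$, let $[f]_u$ be the sum of $f$ over the points of $\mathcal P$ up to time $u$. This is a compound Poisson process.

\section{Homogenization: uniform approximation}\label{S:U}

\begin{theorem}\label{T:U}
Let $g$ be continuous, increasing and regularly varying of index $1/(2\alpha)$, where $\alpha\in(0,\infty)$. Suppose that \eqref{e:test} holds. Then, for every starting point, $X$ can be coupled with a L\'evy process $Y$ so that
\[
\sup_{u\le t}|X_u-Y_u|=o(g(t))\quad\text{a.s.}
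\]
\begin{itemize}
\item[(i)] If $\alpha<1$, one can take for $Y$ the process generated by \eqref{e:L} with the constant coefficients $\bar a,\bar b,\bar\nu$.
\item[(ii)] If $\alpha>1$, one can take $Y$ with $\Ee Y_1=\bar v$ and with L\'evy measure the image of $\bar\nu_{K_1}$ under $\sP$. Here $K_1$ is a constant and $\sP$ is an orthogonal projection with $\int|z-\sP z|^2\,\bar\nu_1(dz)<\infty$.
\end{itemize}
\end{theorem}

The Gaussian part in (ii) is given by \eqref{e:A}, and the process for $\alpha=1$ by \eqref{e:YB}.

We first work up to a finite time $n$, a power of $2$, at a precision $r=r(n)$. Fix $\theta\in(0,\alpha/4)$, with $\theta<\alpha_*-1$ if $\alpha>1$. Then fix $\e>0$, small in terms of $\alpha$ and $\theta$, and put $s=r^{1-\e}$. We treat two settings together. The second is needed in Section \ref{S:T}.
\begin{itemize}
\item[\bf(U)] $n=r^{2\alpha+o(1)}$, $\ \eta_n=n\Lambda(r)^2$, $\ h=0$.
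\item[\bf(T)] (E) holds, $\alpha\le2$, $\ n=r^{3\alpha-4\theta}$, $\ \eta_n=r^{-\e}$, $\ h=\log n$.
\end{itemize}
In (U) with $\alpha\le1$ let $\ell=n$. Otherwise let $\ell\le n$ be a power of $2$ with $\ell\asymp r^{\alpha+\alpha_*-\theta}$.

Call a quantity \emph{negligible} if it is $O(\eta_n\ell/n)$. Examples are $1/n$, $\Lambda(r)\log^2n$ and $\ell\Lambda(r)^3$, and in (U) also $\ell\Lambda(r)^2$. For processes on $[0,\ell]$, write $U\simeq V$ if $\sd_{Cr,Ch}(U,V)^2$ is negligible for some $C$. By \eqref{e:tri} such relations can be chained. All estimates below are uniform in the starting point $x$, and all couplings depend measurably on it.

We record two consequences of \eqref{e:FN}.
\begin{itemize}
\item[\bf(P1)] Consider a martingale with jumps $O(r)$ whose bracket is $O(\ell\Lambda(r)V(r))$, or $O(r^{2-c})$ for some $c>0$. It is $O(r)$ outside an event of negligible probability.
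\item[\bf(P2)] W.h.p., $X^{(r)}$ oscillates by $O(r)$ on every subinterval of $[0,2n]$ of length $\log^2n$.
\end{itemize}
For (P1), note that $\ell\Lambda(r)V(r)/r^2$ is $O(\eta_n)$ in (U) with $\alpha\le1$, and is $r^{-\theta+o(1)}$ otherwise. For (P2), note that $X^{(r)}$ has drift $O(V(r)^{1/2})$ and bracket $O(V(r))$ per unit time.

The first lemma separates the large jumps from the rest of the path.

\begin{lemma}\label{L:dec}
Let $J=X-X^{(r)}$. There is a copy $X'$ of $X$ on $[0,\ell]$, independent of $J$, such that $\sup_{t\le\ell}|X^{(r)}_t-X_t'^{(r)}|\preceq r$ outside an event of negligible probability.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the event that a unit step has a jump larger than $r$. Put $p=2\Lambda(r)$, so that $p\ge\sK_0(x,\mathcal B)$. Write
\[
\sK_0=(1-p)\sK_2+p\sK_3,\qquad \sK_2=\sK_0(\cdot\mid\mathcal B^c),\qquad \sK_3\le p^{-1}\sK_0(\cdot\cap\mathcal B)+\sK_2.
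\]
Let $\mathcal O$ be the oscillation of $X^{(r)}$ over the step. We have $\Ee_x\mathcal O^2\preceq V(r)$, and by the compensation formula $\Ee_x[\mathcal O^2;\mathcal B]\preceq\lambda(r)V(r)$. So $\mathcal O$ has second moment $O(V(r))$ under each of $\sK_1,\sK_2,\sK_3$.

We can generate $X$ from i.i.d.\ \emph{instructions}. An instruction consists of a label in $\{1,2,3\}$, which selects the kernel, and a uniform variable, which samples it. We arrange that, for label $1$, the final fractional part depends on the uniform variable only. Jumps larger than $r$ occur only at label $3$.

Take an i.i.d.\ \emph{private} sequence of instructions. Take also an independent i.i.d.\ \emph{shared} sequence, conditioned to have no label $3$. Read the sites $j=\ell,\ell-1,\dots$ backwards, starting in shared mode, with these rules.
\begin{itemize}
\item Use the private instruction if the mode is private or if that instruction has label $3$. Otherwise use the shared one.
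\item After label $3$ is used, the mode becomes private. After label $1$ is used, it becomes shared.
\end{itemize}
In either mode the selected instruction has the correct law. So the selected instructions are i.i.d., and running them forwards from $x$ gives $X$. Each label $3$ is preceded by a run of private instructions that reaches back to a private label $1$ or to time $0$. Hence $J$ is a function of the private sequence. Build $X'$ from the same shared sequence and an independent private one. Then $X'$ is independent of $J$.

Continue reading past $j=1$, and end a \emph{segment} each time both constructions use label $1$. Both modes are then reset, so the segments are i.i.d. At each site this happens with conditional probability at least some $c>0$. In each construction, a segment determines the increment of $\lfloor X\rfloor-J$ from the end of its common label-$1$ step to the end of the next such step. Let $F_i$ be the difference of these two increments for segment $i$.

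The $F_i$ are i.i.d.\ and symmetric, and $F_i=0$ unless the segment contains a label $3$. A segment has length $k$ and contains a label $3$ with probability $O(pk(1-c)^k)$. Given the labels, $\Ee|F_i|^2\preceq k^2V(r)$. Therefore $\Ee|F_i|^2\preceq\Lambda(r)V(r)$.

W.h.p.\ all segments meeting $[0,\ell]$ are shorter than $\log^2n$. By (P2), those inside $[0,\ell]$ then have $|F_i|\le Cr$. Moreover $X^{(r)}_t-X'^{(r)}_t$ is within $O(r)$ of a sum of consecutive such $F_i$, with $i\le\ell$. Now apply (P1) to the symmetric variables $F_i\I_{\{|F_i|\le Cr\}}$.
\end{proof}

\begin{lemma}\label{L:Poi}
$X\simeq X'^{(r)}+\CP(\bar\nu_r)$.
\end{lemma}

\begin{proof}
Let $P^0_t$ be the semigroup on $\T^d$ killed at the first jump larger than $r$, and let $\mathsf N$ be the kernel of these jumps. Then $P_t=P_t^0+\int_0^tP^0_u\mathsf NP_{t-u}\,du$, and (A2) gives
\[
\|P^0_t(y,\cdot)-P_t^01(y)\,\mu\|_{\rm TV}\preceq e^{-ct}+\Lambda(r).
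\]
For $t\le t_*:=1/(2\Lambda(r))$ we have $P_t^01\ge1/2$. So the law of $X_t$ on $\T^d$, given survival, is within $O(e^{-ct}+\Lambda(r))$ of $\mu$. For $t>t_*$ the same follows by conditioning on the position at time $t-t_*$. Consequently, in their own filtration, the jumps of $J$ have intensity
\begin{equation}\label{e:filter}
\I_{\{|z|>r\}}\int\pi_t(dy)\,\nu(y,dz),\qquad\|\pi_t-\mu\|_{\rm TV}\preceq e^{-cA_t}+\Lambda(r).
\end{equation}
Here $A_t$ is the time since the last jump of $J$, or since $0$.

In (U), couple $J$ with $\CP(\bar\nu_r)$ by using the common part of the two intensities. The probability of a discrepancy is at most
\[
C\Lambda(r)\,\Ee\int_0^\ell\big(e^{-cA_t}+\Lambda(r)\big)\,dt\preceq\Lambda(r)+\ell\Lambda(r)^2,
\]
which is negligible. Lemma \ref{L:dec} completes this case.

In (T), let $q=\bar\nu_r(\R^d)\asymp\Lambda(r)$. By (E) and \eqref{e:filter}, the next gap and mark of $J$ have conditional law
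\[
\big(1+O(e^{-ct}+q)\big)\exp\big(-qt+O(q+q^2t)\big)\,dt\,\bar\nu_r(dz).
\]
Integrating in $t$ gives the hypotheses of Lemma \ref{L:retime}. Apply it to the first $\lceil2\ell q\rceil$ points, which cover $[0,\ell]$ w.h.p. We obtain a retimed process $J'$, independent of $X'$, with $H^2(J',\CP(\bar\nu_r))\preceq\ell q^3$. Outside negligible probability, no jump of $J$ lies within $C\log n$ of $\ell$. Let $\sigma$ be piecewise linear through $(0,0)$, the points $(t_i,t_i')$ with $t_i<\ell$, and $(\ell,\ell)$. Then $J=J'\circ\sigma$, and $|X'^{(r)}-X'^{(r)}\circ\sigma|\preceq r$ by (P2).
\end{proof}

Let $\xi^{(r)}$ be $\xi$ minus the jumps larger than $r$. By (P2) there is $C_0\ge2$ with $\mathbb Q(|\xi^{(r)}|>C_0r)\preceq n^{-10}$. Put $\xi'=\xi^{(r)}\I_{\{|\xi^{(r)}|\le C_0r\}}$. Define also
\[
\beta_u=\Ee[\xi;R\le u],\qquad\omega=\delta T-\tfrac12\delta^2\Ee T^2,\qquad\gamma_u=\Ee[\omega\xi;R\le u].
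\]
By Lemma \ref{L:tail}, $|\beta_u|+|\gamma_u|\preceq m(u)$. Expanding the square,
\begin{equation}\label{e:Sig}
\Sigma_u:=\delta\,\Ee\big(\xi\I_{\{R\le u\}}-\delta T\beta_u\big)^{\otimes2}
=\delta\big(\Ee[\xi^{\otimes2};R\le u]-\beta_u\otimes\gamma_u-\gamma_u\otimes\beta_u\big).
\end{equation}

\begin{lemma}\label{L:Gauss}
$X-x\simeq\delta\beta_st+\Sigma_s^{1/2}W+[\xi'\I_{\{R>s\}}]+\CP(\bar\nu_r)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Poi} it suffices to compare $X'^{(r)}-x$ with the first three terms, without changing time. Replace the first cycle by a $\mathbb Q$-cycle of the same length, and identify the cycles with the successive points of $\mathcal P$. Let $u(t)=\inf\{u:[T]_u>t\}$. By (P2), w.h.p.
\begin{equation}\label{e:split}
X'^{(r)}_t-x=[\xi\I_{\{R\le s\}}]_{u(t)-}+[\xi'\I_{\{R>s\}}]_{u(t)-}+O(r).
\end{equation}
All pathwise bounds below hold w.h.p., for $t\le\ell$ and $u\le2\ell$.

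\emph{The first sum.} Replace the points of $\mathcal P$ with $R>s$ by an independent copy, and write $[\cdot]^\circ$ for sums over the resulting process. Put $\Delta=r^\e(\ell\Lambda(s))^{1/2}$. The centred process $[T]-[T]^\circ$ has all cumulants $O(\ell\Lambda(s))$, and $\ell\Lambda(s)\ge1$. So $|[T]-[T]^\circ|\le\Delta$. We have $\Delta\le r^{\alpha_*/2+O(\e)}$, with an extra factor $r^{-\theta/2}$ when $\alpha>1$. Hence
\begin{equation}\label{e:Del}
|\beta_s|\Delta\le r,\qquad\|\Sigma_s\|\Delta\preceq V(r)\Delta\le r^{2-c}.
\end{equation}

Let $\zeta=\xi\I_{\{R\le s\}}-\delta T\beta_s$. It is centred and $|\zeta|\preceq sT$. Apply Lemma \ref{L:KMT} to $([T]^\circ_u-u,[\zeta]_u^\circ/s)$. We get a Brownian motion $(B,G)$ in $\R^{1+d}$, independent of the points of $\mathcal P$ with $R>s$, such that
\[
|[T]_u-u-B_u|\le2\Delta,\qquad|[\zeta]_u^\circ-G_u|\le r.
\]
Let $\sh(t)=\inf\{u\ge0:u+B_u>t\}$. This is a subordinator with mean $t$ and exponential moments. Since $\sh(t-2\Delta)\le u(t)\le\sh(t+2\Delta)$, we have $|u(t)-\sh(t)|\preceq\Delta$. Also $[T]^\circ_{u(t)-}=t+O(\Delta)$. By \eqref{e:Del},
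\[
[\xi\I_{\{R\le s\}}]_{u(t)-}=[\zeta]^\circ_{u(t)-}+\delta\beta_s[T]^\circ_{u(t)-}=G_{\sh(t)}+\delta\beta_st+O(r).
\]
As $u+B_u$ is continuous, the strong Markov property shows that $G\circ\sh$ is a L\'evy process. By Wald's identities it is centred with covariance $\Sigma_s$. All moments of $G_{\sh(1)}/s$ are bounded. A second use of Lemma \ref{L:KMT} gives $G\circ\sh=\Sigma_s^{1/2}W+O(r)$, with $(B,G,W)$ still independent of the points with $R>s$.

\emph{The second sum.} Let $L=r^{2\alpha-\theta}$, so that $\Delta\le\sqrt L$. Let $\bar\sh$ interpolate $\sh$ linearly between multiples of $L$. Then
\[
|u(t)-\bar\sh(t)|\preceq\sqrt L\log n,\qquad|\bar\sh'(t)-1|\le L^{-1/2}\log n.
\]
Points with $R>s$ have rate $O(\Lambda(s))$, and $\Lambda(s)\sqrt L\log n\le r^{-\theta/3}$. So w.h.p.\ every window of length $C\sqrt L\log n$ contains a bounded number of them. Since $|\xi'|\preceq r$, we may replace $u(t)-$ by $\bar\sh(t)$ in the second sum of \eqref{e:split}. Given $(B,G,W)$, the result is $[\xi'\I_{\{R>s\}}]$ with its intensity multiplied by $\bar\sh'(t)$. Removing this factor costs
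\[
H^2\preceq\ell\Lambda(s)L^{-1}\log^2n=\ell\,r^{-3\alpha+\theta+O(\e)},
\]
which is negligible in both settings.
\end{proof}

We now define $Y$, whose law must not depend on $n$.

\emph{Degenerate directions.} Let $E_0$ be the space of $e\in\R^d$ for which $\langle e,\xi\rangle/T$ is a.s.\ constant, and let $\sP$ be the projection onto $E_0^\perp$. Then $(I-\sP)\xi=Tv_0$ for a fixed vector $v_0$. So every jump $z$ of a cycle has $|z-\sP z|\preceq D$. By \eqref{e:occ} and Lemma \ref{L:tail},
\[
\bar\nu_K(|z-\sP z|>u)\preceq\Lambda(u)^2.
\]
Thus $\sP=I$ under (E), and the integral in Theorem \ref{T:U}(ii) is finite for $\alpha>1$. In (U), the process $(I-\sP)(X_t-x)-tv_0$ is $O(r)$ on $[0,n]$ outside probability $O(\eta_n)$. When $\alpha\ge1$ we therefore take $(I-\sP)Y_t=tv_0$ and apply $\sP$ to all processes below, keeping the original jump sizes in all truncations. We omit $\sP$ from the notation.

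\emph{Case A: all situations except {\rm(U)} with $\alpha=1$.} For a constant $K_1\ge K$ put $\xi_0=\xi-\sum_{|z|>K_1}z$, so that $|\xi_0|\preceq N$. Define
\[
Y=t\,\delta\Ee\xi_0+A^{1/2}W+\CP(\bar\nu_{K_1}).
\]
If $\alpha\le1$, take $K_1=K$ and $A=0$. If $\alpha>1$, then $\bar v=\delta\Ee\xi$ by \eqref{e:occ}, and we take
\begin{equation}\label{e:A}
A=\delta\,\Ee\Big[(\xi-T\bar v)^{\otimes2}-\sum_{|z|>K_1}z^{\otimes2}\Big].
\end{equation}
The integrand is $O(RD)$, and $\Ee[RD]<\infty$ by Lemma \ref{L:tail}. As $K_1\uparrow\infty$, the form $\langle Ae,e\rangle$ increases to $\delta\Ee\langle e,\xi-T\bar v\rangle^2\in(0,\infty]$ for each unit $e\in E_0^\perp$. By compactness we can fix $K_1$ so that $A$ is positive definite there.

\emph{Case B: {\rm(U)} with $\alpha=1$.} Put $\psi=-\gamma_R-\omega\beta_{R-}$. Then $|\psi|\preceq Tm(R)$, so $\Ee[|\psi|^2;R>u]\le u^{-1+o(1)}$. Write $\beta_u\otimes\gamma_u$ as an expectation over two independent cycles, and split it according to which has the larger $R$. This turns \eqref{e:Sig} into
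\begin{equation}\label{e:psi}
\Sigma_u=\delta\,\Ee[(\xi+\psi)^{\otimes2}-\psi^{\otimes2};R\le u].
\end{equation}
Also $\Sigma_u\ge cI$ on $E_0^\perp$ for large $u$. Otherwise $\langle e_j,\xi\rangle\I_{\{R\le u_j\}}-c_jT\to0$ in $L^2$ for some $u_j\to\infty$, constants $c_j$ and unit vectors $e_j\to e\in E_0^\perp$, which would force $e\in E_0$. So we can fix $K_1$ with $A:=\Sigma_{K_1}-\delta\Ee[\psi^{\otimes2};R>K_1]\ge0$, and define
\begin{equation}\label{e:YB}
Y=t\,\delta\big(\beta_{K_1}-\Ee[\psi;R>K_1]\big)+A^{1/2}W+[(\xi+\psi)\I_{\{R>K_1\}}].
\end{equation}

In both cases, let $\nu^-$ be the part of the L\'evy measure of $Y$ that comes from cycles with $R\le s$. In Case A this is understood through \eqref{e:occ}. Let $\wt Y$ be $Y$ with $\CP(\nu^-)$ replaced by a Brownian motion with the same mean and covariance. The Gaussian covariance of $\wt Y$ is
\[
\Sigma'_s=A+\int z^{\otimes2}\,\nu^-(dz).
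\]

\begin{lemma}\label{L:id}
$X-x\simeq\wt Y$.
\end{lemma}

\begin{proof}
We start from Lemma \ref{L:Gauss} and first replace $\Sigma_s$ by $\Sigma'_s$. It is enough to show that
\begin{equation}\label{e:root}
\|\Sigma_s^{1/2}-\Sigma_s'^{1/2}\|\sqrt\ell\,\log n\le r.
\end{equation}
The norm is at most $\|\Sigma_s-\Sigma'_s\|^{1/2}$. It is $O(\|\Sigma_s-\Sigma'_s\|)$ if $\Sigma'_s\ge cI$. We use \eqref{e:Sig}, Lemma \ref{L:tail} and the bound $|\xi^{\otimes2}-\sum_{|z|>K_1}z^{\otimes2}|\preceq RD$.
\begin{itemize}
\item In Case A with $\alpha\le1$, we have $\|\Sigma_s-\Sigma_s'\|\preceq\Ee[RD;R\le s]+m(s)^2\preceq m(s)^2$. The left side of \eqref{e:root} is at most $r^{1-(1-\alpha)\e+o(1)}$ in (U), where $\alpha<1$. It is at most $r^{1-\theta/2+o(1)}$ in (T).
\item In Case A with $\alpha>1$, expand \eqref{e:A} as in \eqref{e:Sig}. This gives $\|\Sigma_s-\Sigma'_s\|\preceq\Ee[RD;R>s]\preceq s\Lambda(s)$. Since $\Sigma'_s\ge A$, the left side of \eqref{e:root} is at most $r^{1-\theta/2+O(\e)}$.
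\item In Case B, \eqref{e:psi} gives $\Sigma_s-\Sigma'_s=\delta\Ee[\psi^{\otimes2};R>s]$. The left side of \eqref{e:root} is at most $r^{1/2+O(\e)}$.
\end{itemize}

It remains to compare the jump parts. In Case A, let $\nu^+$ be the intensity of the jumps of size in $(K_1,r]$ that belong to cycles with $R>s$. We must compare
\[
[\xi'\I_{\{R>s\}}]\quad\text{with}\quad t\,\delta\Ee[\xi_0;R>s]+\CP(\nu^+).
\]
Cycles with $|\xi^{(r)}|>C_0r$ contribute $O(n^{-5})$ to this drift and to the mass of $\nu^+$, so we discard them. The two processes then have the same mean. Use the same Poisson points in both for the largest jumps $Z\I_{\{K_1<|Z|\le r\}}$, and generate the other jumps of $\CP(\nu^+)$ independently. The difference is a centred L\'evy process with jumps $O(r)$. Its variance at time $\ell$ is
\[
\preceq\ell\,\Ee[N(D\wedge r)^2;R>s]\preceq\ell\int_0^rv\Lambda(v)\Lambda(v\vee s)\,dv.
\]
For $\alpha<1$ this is $O(\ell r^2\Lambda(r)^2)=O(\ell\Lambda(r)V(r))$. For $\alpha\ge1$ it is at most $\ell\Lambda(s)V(r)\le r^{2-\theta+O(\e)}$. So (P1) applies.

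In Case B, cycles with $D>r$ and their jumps occur with negligible probability. Hence $\CP(\bar\nu_r)$ may be replaced by $[Z\I_{\{|Z|>r\}}]^*$, where $*$ refers to an independent copy of $\mathcal P$. Next replace $[\xi'\I_{\{|Z|>r\}}]$ by $[\xi'\I_{\{|Z|>r\}}]^*$. The difference is symmetric with variance $O(\ell\Lambda(r)V(r))$, so (P1) applies. Up to cycles with $D>r$, the jump part is now a copy of $[\xi\I_{\{R>s\}}]$. Finally, add the compensated process $[\psi\I_{\{R>s\}}]$. By Kolmogorov's inequality it exceeds $r$ with probability at most $r^{-1+O(\e)}$, which is negligible here. The result is $\wt Y$.
\end{proof}

\begin{proposition}\label{P:main}
In both settings, $\sd_{Cr,Ch}(X-x,Y)^2\preceq\eta_n$ on $[0,n]$, uniformly in $x$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:KMT}, applied after dividing by $s$, the processes $\wt Y$ and $Y$ can be kept within $r$ on $[0,n]$ w.h.p. So we compare $X$ with $\wt Y$. If $\ell=n$, this is Lemma \ref{L:id}.

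Otherwise apply Lemma \ref{L:id} and the Markov property on each of the $n/\ell$ blocks. On block $j$ we get a modification $U^j$ of the increments of $X$, which we may take to start at $0$. Given the past, $H^2(U^j,\wt Y)\preceq\eta_n\ell/n$. Let
\[
e_j=X_{j\ell}-X_{(j-1)\ell}-U^j_\ell=O(r),\qquad e_0=0,
\]
and concatenate the paths $U^j_t+e_{j-1}t/\ell$. The error at time $j\ell$ is then exactly $e_j$. So the concatenation is a $(Cr,Ch)$-modification of $X-x$.

Let $\varkappa$ be the least eigenvalue of $\Sigma'_s$. By the Cameron--Martin formula, the added drift costs $H^2\preceq r^2/(\varkappa\ell)$ per block. By Lemma \ref{L:chain}, the total cost is
\[
O\big(\eta_n+nr^2/(\varkappa\ell^2)\big).
\]
In (U) we have $\varkappa\ge c$, so the last term is $r^{-2(\alpha_*-1-\theta)+o(1)}$, while $\eta_n=r^{o(1)}$.

In (T), jumps with $|\langle e,z\rangle|>s^{1-\e}$ have intensity $\asymp\Lambda(s^{1-\e})$, by (E). Those in cycles with $R>s$ have intensity only $O(\Lambda(s))$. Hence $\varkappa\ge r^{2-\alpha-O(\e)}$, and the last term is $r^{-2\theta+O(\e)}\le\eta_n$.
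\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:U}$]
We first construct $\Lambda$. By \eqref{e:test}, the sequence $x_k=2^k\lambda(g(2^k))^2+k^{-2}$ is summable. Choose $1\le w_k\uparrow\infty$ with $\sum w_kx_k<\infty$, and put
\[
y_k=\sum_jx_je^{-|k-j|/w_j}.
\]
Then $y_k\ge x_k$ and $\sum y_k<\infty$. Also $y_{k+1}/y_k\to1$, because any fixed finite set of indices $j$ contributes $o(k^{-2})$. For large $k$ set $\Lambda(g(2^k))=2(2^{-k}y_k)^{1/2}$. Interpolate linearly on the logarithmic scale, and extend suitably to bounded arguments. This $\Lambda$ is regularly varying of index $-\alpha$ and dominates $\lambda$. It satisfies $\sum_{n=2^k}n\Lambda(g(n))^2<\infty$.

Choose $r(n)=o(g(n))$, with $r(n)/g(n)\to0$ so slowly that (U) holds and $\sum_{n=2^k}\eta_n<\infty$. Apply Proposition \ref{P:main} and the Markov property on each interval $[n,2n]$, $n=2^k$. By Lemma \ref{L:chain}, the modified pieces eventually coincide with independent pieces of $Y$. Concatenating them,
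\[
\sup_{u\le t}|X_u-Y_u|=O(1)+O\Big(\sum_{2^k\le t}r(2^k)\Big)=o(g(t))\quad\text{a.s.}
\]
Assertion (ii) holds by construction. For (i), use \eqref{e:occ} and add an independent centred L\'evy process with Gaussian part $\bar a$ and L\'evy measure $\bar\nu-\bar\nu_K$. It is a.s.\ $O(\sqrt t\log t)=o(g(t))$.
\end{proof}

\section{Homogenization: approximation with a change of time}\label{S:T}

\begin{theorem}\label{T:T}
Suppose that {\rm(E)} holds with $\alpha\in(0,\infty)$, and let $\kappa>1/(3\alpha)$. For every starting point, one can construct $X$, a L\'evy process $Y$ and a random increasing homeomorphism $\sigma$ of $[0,\infty)$ so that the following holds almost surely.
\begin{itemize}
\item[(i)] If $\alpha\le2$, then $|X_t-Y_{\sigma(t)}|=O(t^\kappa)$ and $|\sigma(t)-t|=O(\log t)$.
\item[(ii)] If $\alpha>2$, then $|X_t-\bar vt-Y_{\sigma(t)}|=O(t^\kappa)$ and $|\sigma(t)-t|=O(\sqrt t\log t)$.
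\end{itemize}
\end{theorem}

After diffusive rescaling, the time lag in (ii) is smaller than the spatial bound.

\begin{proof}[Proof of {\rm(i)}]
Choose $\theta$ with $1/(3\alpha-4\theta)\le\kappa$. In setting (T) the numbers $\eta_{2^k}$ are summable. Apply Proposition \ref{P:main} on the dyadic intervals and use Lemma \ref{L:chain} as above. The changes of time fix the ends of these intervals, so they concatenate.
\end{proof}

For $\alpha>2$ we let the large jumps of $Y$ carry the rest of their cycles, and we use the Poisson clock of $\mathcal P$ as the time of $Y$.

\begin{proof}[Proof of {\rm(ii)}]
(1) \emph{Definition of $Y$.} Put $\hat\xi=\xi-T\bar v$. It is centred, and $\Sigma_\infty:=\delta\Ee\hat\xi^{\otimes2}$ is positive definite because $\sP=I$. Give each jump $z$ of a cycle a \emph{correction} $w$. For the largest jump, $w=\hat\xi-Z$ if $D^2\le|Z|$. In all other cases $w=0$. Thus $|w|\preceq D\wedge|z|^{1/2}$.

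Write the intensity of the pairs $(z,w)$ as $\bar\nu_K(dz)\mathsf D(z,dw)$. Let $Y$ be the centred L\'evy process with covariance $\Sigma_\infty$ whose jumps are the vectors $z+w$ with $|z|>K_1$, taken with this intensity. For large $K_1$ it exists and has a non-degenerate Gaussian part.

(2) \emph{Reduction to a finite interval.} The first cycle causes only a finite error, so we identify the cycles with the points of $\mathcal P$. Let $\sigma_0$ be piecewise linear and map $\tau_i$ to the time of the $i$th point. Then $\sigma_0(t)-t=O(\sqrt t\log t)$ a.s. Define $\hat X$ by $\hat X_{\sigma_0(t)}=X_t-\bar vt$.

Let $n=r^{3\alpha-\theta}$ with $\theta$ small, and let $\e$ be small in terms of $\theta$. We shall couple the increments of $\hat X$ and $Y$ on $[n,2n]$ within $O(r^{1+\e})$, after a change of time by $O(\log n)$ that fixes the ends. We ignore events of probability $O(r^{-c})$. The piece of $Y$ will be built from the points of $\mathcal P$ in $[n,2n]$ and fresh randomness. The pieces for $n=2^k$ are then independent, and the Borel--Cantelli lemma gives the theorem. We shift the interval to $[0,n]$.

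(3) \emph{The large jumps.} Call a jump \emph{large} if it exceeds $r$, and put $q=\bar\nu_r(\R^d)$. By Lemma \ref{L:tail}, cycles with three or more large jumps can be ignored, and ordered pairs have intensity at most $C\bar\nu_r^{\otimes2}$. So the jumps that are the only large jump of their cycle have intensity between $(1-Cq)\bar\nu_r$ and $\bar\nu_r$.

List the large jumps in order as $(t_i,z_i)$, where $t_i$ is the Poisson time of the cycle. Given the past of this list, the next point occurs at the same time, with mark in $dz$, with probability at most $C\bar\nu_r(dz)$. Otherwise it comes after an exponential time of rate $q(1+O(q))$, with an independent mark of density $1+O(q)$ with respect to $\bar\nu_r/q$. So Lemma \ref{L:retime} applies to the first $\lceil2nq\rceil$ points. Since $nq^3=r^{-\theta+o(1)}$, we can couple the retimed points $(t'_i,z_i)$ so that they coincide with a Poisson process of intensity $dt\,\bar\nu_r$.

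Give the large jumps new corrections $w'_i$ which, given the list, are independent with laws $\mathsf D(z_i,\cdot)$. Consider a cycle with a single large jump $z$. By the intensity bound above, the conditional law of its correction is within $Cq$ of $\mathsf D(z,\cdot)$ in total variation. We take $w'=w$ there, except with conditional probability $Cq$. The vectors $z_i+w'_i$, placed at the times $t_i'$, form the part of $Y$ with $|z|>r$. Corrections larger than $Cr$ have intensity $O(\Lambda(r)\Lambda(r^2))$ and can be ignored.

(4) \emph{The remainder.} For a cycle with $|Z|>r$ put $\rho=\hat\xi-\sum_{|z|>r}(z+w')$, and put $\rho=0$ otherwise. Then $\rho=0$ if $D\le\sqrt r$ and $w'=w$. By Lemma \ref{L:tail},
\[
\Ee|\rho|^2\preceq\Ee[D^2;R>r,D>\sqrt r]+q\int|z|\,\bar\nu_r(dz)+\Ee[N^2R;D>r]\preceq v:=r^{1-3\alpha/2+\e}.
\]
We may also assume that $|\rho|\le r^{1+\e}$ for all points in $[0,n]$.

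Let $Y^-$ be the part of $Y$ that remains after removing the jumps with $|z|>r$. Let $\beta$ be its mean and $\Sigma'\ge cI$ its covariance. The process $U=[\hat\xi\I_{\{|Z|\le r\}}+\rho]$ also has mean $\beta$. With $\Sigma=\delta\Ee[\hat\xi^{\otimes2};|Z|\le r]$,
\[
\|\Sigma'-\Sigma\|=\delta\Big\|\Ee\Big[\hat\xi^{\otimes2}-\sum_{|z|>r}(z+w)^{\otimes2};|Z|>r\Big]\Big\|\preceq\Ee[RD;R>r,D>\sqrt r]\le r^{3(1-\alpha)/2+o(1)}\le\sqrt v.
\]
Apply Lemma \ref{L:KMT} to the cycles with $|Z|\le r$. This gives
\[
U_t=\beta t+\Sigma'^{1/2}W_t+M_t+O(r^{1+\e}),\qquad M=(\Sigma^{1/2}-\Sigma'^{1/2})W+[\rho]-t\,\delta\Ee\rho.
\]
Here $W$ is independent of the cycles with large jumps, and $M$ is a centred L\'evy process with variance $O(v)$ per unit time.

Let $\ell=r^2/v$, and let $\bar M$ interpolate $M$ linearly between multiples of $\ell$. By \eqref{e:FN}, $|M_t-\bar M_{(t-\ell)_+}|\preceq r^{1+\e}$. Put
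\[
W'_t=W_t+\Sigma'^{-1/2}\bar M_{(t-\ell)_+}.
\]
Given the cycles with large jumps and their new corrections, the added drift is adapted to $W$. By Girsanov's theorem, the mean conditional entropy of $W'$ relative to Wiener measure is $O(nv/\ell)=O(r^{-\theta+2\e})$. So $W'$ may be replaced by a Brownian motion independent of everything in Step (3). By Lemma \ref{L:KMT} again, $U=Y^-+O(r^{1+\e})$, with $Y^-$ independent of Step (3).

(5) \emph{Conclusion.} By (P2), the increment of $\hat X$ is within $O(r^{1+\e})$ of $U$ plus the sum of the vectors $z_i+w_i'$, placed at the actual times $\hat t_i$ of the large jumps of $\hat X$. These times satisfy $|\hat t_i-t_i|\preceq\log n$. We may ignore large jumps within $C\log n$ of the ends. Take the piecewise linear change of time that fixes the ends and sends $\hat t_i$ to $t_i'$. It matches the large jumps exactly, and by \eqref{e:FN} it changes $Y^-$ by $O(r)$. This is the coupling required in Step (2).
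\end{proof}

\section{Examples and comments}\label{S:ex}

\subsection{Optimality of the rates}

\begin{theorem}\label{T:nec}
Let $\sL=k(x)\sL_0$ satisfy {\rm(A1)} and {\rm(A2)}, where $\sL_0$ generates a L\'evy process and $k$ is continuous, periodic, positive and non-constant. Let $g$ be increasing and regularly varying of positive index, and suppose that \eqref{e:test} fails. Then for every L\'evy process $Y$ and every coupling,
\[
\limsup_{t\to\infty}|X_t-Y_t|/g(t)=\infty\quad\text{a.s.}
\]
\end{theorem}

Such operators exist with any prescribed large jumps for $\sL_0$; see \cite[Subsection 7.2]{CCKW}.

\begin{proof}
Let $\pi(u)$ be the rate of jumps of $\sL_0$ larger than $u$, so that $\pi\asymp\lambda$. The symbol of $\sL_0$ has no zero in $2\pi\Z^d\setminus\{0\}$, since a zero would give a non-constant invariant function. Testing the invariance of $\mu$ on characters therefore gives $k\mu=\bar k\,dx$, where
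\[
\bar k=\mu(k)=\Big(\int_{\T^d}k^{-1}\,dx\Big)^{-1}<\int_{\T^d}k\,dx.
\]
By the compensation formula, the $\Pp_\mu$-probability of at least two jumps larger than $u$ in $(0,h]$ is $\frac12h^2\rho(h)\pi(u)^2+O(\pi(u)^3)$, where
\[
\rho(h)=\frac{2\bar k}{h^2}\int_0^h(h-t)\int_{\T^d}P_tk\,dx\,dt.
\]
Since $\rho(0+)=\bar k\int k\,dx>\bar k^2=\rho(\infty)$, we can fix $h_1,h_2$ and $c>1$ with $\rho(h_1)>c^2\rho(h_2)$.

By regular variation, the integral in \eqref{e:test} diverges for every constant multiple of $g$. So it still diverges when $g$ is multiplied by a slowly varying factor that tends to infinity slowly enough. It therefore suffices to exclude that $|X_t-Y_t|=o(g(t))$ with positive probability.

For a process $U$, let $\mathcal N^U(c,h;t)$ count the $j\le t/h$ for which $(jh,(j+1)h]$ contains at least two jumps of $U$ larger than $g(cjh)$. Put $I(t)=\int_1^t\pi(g(u))^2\,du$, which tends to infinity. Define $I_Y$ in the same way from the L\'evy measure of $Y$. The variance of each count is at most a constant times its mean. This follows from (A2) for $X$ and from independence for $Y$. The usual Chebyshev and subsequence argument gives, a.s.\ and for any fixed $c,h>0$,
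\[
\tfrac2h\mathcal N^X(c,h;t)\sim\rho(h)\,c^{-1}I(ct),\qquad\tfrac2h\mathcal N^Y(1,h;t)=(1+o(1))I_Y(t)+O(1).
\]
If $|X_t-Y_t|=o(g(t))$, then $|\Delta X_t-\Delta Y_t|=o(g(t))$. By regular variation,
\[
\mathcal N^X(c,h_1;t)\le\mathcal N^Y(1,h_1;t)+O(1),\qquad\mathcal N^Y(1,h_2;t)\le\mathcal N^X(1/c,h_2;t)+O(1).
\]
As $I(ct)\ge I(t/c)\to\infty$, this gives $\rho(h_1)/c\le c\rho(h_2)$, a contradiction.
\end{proof}

\begin{theorem}\label{T:cube}
For every $\alpha>0$ there is a process satisfying {\rm(A1)}, {\rm(A2)} and {\rm(E)} with the following property. Let $\kappa<1/(3\alpha)$ and $v\in\R$. For every L\'evy process $Y$, every random increasing homeomorphism $\sigma$ and every coupling, the event $|X_t-vt-Y_{\sigma(t)}|=O(t^\kappa)$ has probability zero.
\end{theorem}

\begin{proof}
Take $d=1$, $a=1$, $b=0$ and
\[
\nu(x,dz)=\big(1+\tfrac12\,{\rm sgn}(z)\cos2\pi x\big)\sum_{k\ge1}2^{-k\alpha}(\delta_{2^k}+\delta_{-2^k})(dz).
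\]
The jumps are integers, so $X$ modulo $1$ is a Brownian motion $B$ on the circle. The three assumptions hold.

Jumps of modulus $2^k$ occur at Poisson times $t_i$ of rate $q_k=2^{1-k\alpha}$, independent of $B$. Given $B$ and these times, their signs $\epsilon_i$ are independent with means $\frac12\cos2\pi B_{t_i}$. The chain $(B_{t_i},\epsilon_i)$ satisfies Doeblin's condition uniformly in $k$. In equilibrium,
\[
\Ee\epsilon_i=0,\qquad\Ee\epsilon_i\epsilon_{i+1}=c_k:=\frac{q_k}{8(q_k+2\pi^2)}.
\]

We may assume $\kappa>0$. Choose $\theta>0$ with $\alpha\kappa(3+\theta)<1$. Put $m=\lceil q_k^{-2-\theta}\rceil$ and
\[
S_k=\frac1m\sum_{i\le m}\epsilon_i\epsilon_{i+1}-\Big(\frac1m\sum_{i\le m}\epsilon_i\Big)^2.
\]
Then $\Ee|S_k-c_k|\preceq m^{-1/2}\preceq c_kq_k^{\theta/2}$, so a.s.\ $S_k>c_k/2$ for large $k$.

Form the same statistic $S_k^Y$ from the signs of the jumps of $Y$ with modulus in $(0.9\cdot2^k,1.1\cdot2^k)$, and put $S^Y_k=0$ if there are none. These signs are i.i.d., so $\Ee|S_k^Y|\preceq m^{-1/2}$ whatever their bias. Hence a.s.\ $S_k^Y<c_k/2$ for large $k$.

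On the other hand, a.s.\ $t_{m+1}\preceq q_k^{-3-\theta}$ for large $k$. On the event in the statement, the error up to that time is $o(2^k)$. A change of time preserves the order of jumps, so the two sign sequences agree and $S_k=S_k^Y$. Thus the event is null.
\end{proof}

\subsection{Comments on scaling limits}\label{S:comments}
Let $g$ satisfy the hypotheses of Theorem \ref{T:U}, and let $t_\e\to\infty$ with $\e g(t_\e)$ bounded. Then $\e X_{t_\e t}-\e Y_{t_\e t}\to0$ locally uniformly in $t$, almost surely. So, with any deterministic centring and along any sequence $\e\to0$, the rescaled $X$ converges weakly in the Skorohod topology if and only if the rescaled $Y$ does. The limits agree.

This covers all regimes of \cite{CCKW}; we use the numbering of its first arXiv version.
\begin{itemize}
\item In Theorems 3.2 and 3.4 there, $\lambda(u)\le u^{-\alpha+o(1)}$ with $\alpha<2$, and $t_\e=\e^{-\alpha+o(1)}$. Take $g(t)=t^{1/p}$ with $\alpha<p<2\wedge2\alpha$. Then $Y$ has the averaged coefficients, by Theorem \ref{T:U}(i).
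\item In Theorems 4.1 and 5.1 there, $\int_{\{|z|\le u\}}|z|^2\,\Pi(dz)$ is slowly varying, so $\lambda(u)\le u^{-2+o(1)}$. Take $g(t)=t^{1/3}$ and use Theorem \ref{T:U}(ii).
\end{itemize}
In each case the remaining hypotheses of \cite{CCKW} give the classical conditions for convergence of the rescaled L\'evy process \cite[Chapter VII]{JS}. So the four convergence statements hold without (A3). In the diffusive case the limiting covariance is $\delta\Ee(\xi-T\bar v)^{\otimes2}$ per unit of rescaled time. When (A3) does hold, this agrees with the corrector formula of \cite{CCKW}, by uniqueness of the limit.

Two points remain open. Theorem \ref{T:T} identifies the exponent, but we do not prove an exact integral test with $\lambda^3$ in place of $\lambda^2$. Also, the example in Theorem \ref{T:cube} has lacunary jump sizes, and we do not claim that $1/(3\alpha)$ is optimal for each individual kernel.

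\end{document}
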